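\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\Omega}\newcommand{\dO}{{\partial\Omega}}
\newcommand{\e}{\varepsilon}\newcommand{\f}{\varphi}\renewcommand{\l}{\lambda}
\newcommand{\Pc}{\mathcal P}\newcommand{\Qc}{\mathcal Q}\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}\newcommand{\Vc}{\mathcal V}\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}\newcommand{\Lc}{\mathcal L}\newcommand{\Cc}{\mathcal C}
\newcommand{\sG}{\mathsf G}\newcommand{\sB}{\mathsf B}\newcommand{\sJ}{\mathsf J}\newcommand{\sT}{\mathsf T}
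\newcommand{\wi}{\mathsf w}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\limt}[2]{\xrightarrow[#1\to #2]{}}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\dive}{div}
\newcommand{\stepp}{\noindent{\bf $\bullet$}\quad}

\begin{document}

\title[Schr\"odinger systems in general wave guides]{Geometric control and energy decay for systems of Schr\"odinger equations in general wave guides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a straight wave guide, a system of Schr\"odinger equations damped at the boundary loses its energy exponentially, although some rays never meet the damping. We show that this is tied to the straightness of the wall. On a uniformly Lipschitz open subset of $\R^d$ whose boundary is not ruled, the geometric control condition is necessary and sufficient for uniform decay, up to the borderline case of grazing lines. No periodicity is assumed. In particular, an arbitrarily small periodic corrugation of the damped wall destroys the uniform decay. On the other hand, exponential decay holds in every wave guide with straight ends.
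\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $N\geq1$, and let $\O$ be an open subset of $\R^d$ with non-empty boundary. We always assume that $\O$ is uniformly Lipschitz: there are $r_0\in]0,1]$ and $\Lambda>0$ such that, in each ball $B(p,r_0)$ with $p\in\dO$, the set $\O$ coincides in suitable orthonormal coordinates with the open epigraph of a $\Lambda$-Lipschitz function. We write $\sigma$ for the surface measure and $\nu$ for the outward normal. We study the system of $N$ equations
\begin{equation}\label{system}
\begin{cases}
i\partial_tU+\Delta U=0 & \text{on }\R_+\times\O,\\
\partial_\nu U=iMU & \text{on }\R_+\times\dO,\\
U|_{t=0}=U_0,
\end{cases}
\end{equation}
where $U_0\in\Hc=L^2(\O;\C^N)$. The matrix $M\in L^\infty(\dO;\C^{N\times N})$ describes the damping and the coupling. We write $M=M_1+iM_2$ with $M_1,M_2$ Hermitian, and we always assume that $M_1\geq0$. The solution is then given by a contraction semigroup, $U(t)=e^{-it\Pc}U_0$, and for $U_0\in\Dom(\Pc)$ its energy satisfies
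\[
\frac d{dt}\nr{U(t)}_\Hc^2=-2\int_\dO\innp{M_1U(t)}{U(t)}_{\C^N}d\sigma\leq0.
\]
Either $\nr{e^{-it\Pc}}_{\Lc(\Hc)}=1$ for all $t\geq0$, or there exist $\gamma,C>0$ such that
\begin{equation}\label{decay}
\forall t\geq0,\quad\nr{e^{-it\Pc}}_{\Lc(\Hc)}\leq Ce^{-\gamma t}.
\end{equation}
Our purpose is to read this alternative from the geometry of $\O$.

We say that the damping is \emph{effective} if there are a constant positive definite matrix $S$ and $c>0$ such that, almost everywhere on $\dO$,
\begin{equation}\label{effective}
\forall\zeta\in\C^N,\quad\Re\innp{SM\zeta}\zeta_{\C^N}\geq c\abs\zeta^2.
\end{equation}
This allows indirect damping. By the Lyapunov Theorem, a constant $M$ is effective if and only if its eigenvalues have positive real parts, which is the Kalman condition that no eigenvector of $M_2$ lies in $\ker M_1$. Another example is
\begin{equation}\label{Mab}
M=\begin{pmatrix}a&b\\-b&0\end{pmatrix},
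\end{equation}
where $a$ and $\pm b$ are bounded functions with positive lower bounds. Here one can take $S=\left(\begin{smallmatrix}1&\pm\e\\\pm\e&1\end{smallmatrix}\right)$ with $\e>0$ small.\\

For the wave equation on a compact domain, uniform decay is essentially equivalent to the geometric control condition, which asks that each ray reach the damping in bounded time \cite{RT,BLR}. For the Schr\"odinger equation this condition is sufficient for control \cite{Lebeau}. We refer to \cite{LTZ} for the boundary condition of \eqref{system} on smooth bounded domains, and to \cite{BHT} for the related lower bounds on the traces of Neumann eigenfunctions.

In flat geometries, the known results suggest that the condition is far from necessary. The Schr\"odinger equation is observable from any non-empty open subset of a torus \cite{Jaffard,AM}, and from any non-empty open part of the boundary of a Neumann rectangle \cite{TT}. See also \cite{BZ} for the role of product structures. In $\R^d$, any periodic open set is enough \cite{Wunsch}, and weaker sufficient conditions are given in \cite{GK}.

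Wave guides provide examples of the same kind. On $\R^{d-1}\times]0,\ell[$, exponential decay was proved by Royer \cite{Royer} for one equation. It was then proved by Ayechi, Boukhris and Royer \cite{ABR} for the matrix \eqref{Mab} with constant coefficients on one wall, although the rays parallel to the walls see neither the damping nor the coupling. Both proofs use separation of variables and a Riesz basis of generalized eigenfunctions on $]0,\ell[$ (see \cite{Wang} for the wave equation on product cylinders). They leave open whether this is a general feature of wave guides. We show that it is not: unless the boundary is ruled, geometric control is necessary.\\

Let $\delta(z)=\dist(z,\R^d\setminus\O)-\dist(z,\O)$ be the signed distance to the boundary. We set
\[
\wi(\O)=\lim_{L\to+\infty}\ \sup_{z\in\R^d,\ \abs e=1}\ \min_{\abs t\leq L}\ \delta(z+te)\quad\in[-\infty,+\infty].
\]
We have $\wi(\O)<0$ if every long enough segment enters the exterior of $\O$ to a definite depth. This is the geometric control condition for a damping which acts on the whole boundary. We have $\wi(\O)>0$ if $\O$ contains arbitrarily long straight tubes of fixed radius. For a unit vector $e$ and $L>0$ we also set
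\[
\Sigma_L(e)=\big\{z\in\dO\,:\,\abs{\delta(z+te)}\leq1/L\ \text{ for all }t\in[-L,L]\big\}.
\]
As $L\to+\infty$, these sets decrease to the union of the lines parallel to $e$ which lie in $\dO$. We say that $\dO$ is \emph{unruled} if, for every $e$,
\[
\sup_{p\in\R^d}\sigma\big(\Sigma_L(e)\cap B(p,1)\big)\limt L{+\infty}0.
\]
We can now state the main theorem.

\begin{theorem}\label{th-main}
\begin{enumerate}[\rm(i)]
\item If $\wi(\O)<0$ and the damping is effective, then \eqref{decay} holds.
\item If $\wi(\O)>0$ and $\dO$ is unruled, then for every $M$ we have
\[
\forall t\geq0,\quad\nr{e^{-it\Pc}}_{\Lc(\Hc)}=1.
\]
\end{enumerate}
\end{theorem}

The second statement is the main point. It applies for instance to the exterior of the closed balls of radius $r<\frac12$ centered on $\Z^d$. No dissipative boundary condition as in \eqref{system} gives uniform decay there. By contrast, the estimate of \cite{Wunsch} gives exponential decay on $\R^d$ for an internal damping on the same balls.

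By \cite{Royer,ABR}, the assumption that $\dO$ is unruled cannot be removed. Our second result extends their phenomenon to guides which are straight only at infinity. A \emph{straight end} of $\O$ is a subset which, in suitable orthonormal coordinates $(x,y)\in\R^m\times\R^{d-m}$ with $1\leq m<d$, has the form $X\times\omega$ and coincides with $\O$ in a neighborhood of $X\times\overline\omega$. Here $\omega$ is a bounded Lipschitz open set, and either $X=\{\abs x>R\}$, or $m=1$ and $X=]R,+\infty[$, for some $R>0$.

\begin{theorem}\label{th-straight}
Assume that the damping is effective. Then \eqref{decay} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\O=\R^m\times\omega$, where $\omega$ is uniformly Lipschitz and $\wi(\omega)<0$.
\item $\O$ is the union of a bounded set and of finitely many straight ends.
\end{enumerate}
\end{theorem}

Thus bends, junctions, cavities and obstacles are harmless in a bounded region, whatever the cross sections of the ends. For the configuration of \cite{ABR}, we get the following dichotomy.

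\begin{corollary}\label{cor-wall}
Let $\O=\{(x,y)\in\R^{d-1}\times\R\,:\,h(x)<y<\ell\}$, where $h$ is bounded, Lipschitz and $\sup h<\ell$. Assume that \eqref{effective} holds on the lower wall and that $M=0$ on the upper wall.
\begin{enumerate}[\rm(i)]
\item If $h$ is constant outside a compact set, then \eqref{decay} holds.
\item If $h$ is almost periodic in the sense of Bohr, then \eqref{decay} holds if and only if $h$ is constant.
\item Let $d=2$ and $L_0,c>0$. If there are arbitrarily long intervals such that the oscillation of $h$ is at least $c$ on each of their subintervals of length $L_0$, then \eqref{decay} fails.
\end{enumerate}
\end{corollary}

In particular the uniform decay of \cite{Royer,ABR} is lost for $h(x)=\e\cos(x_1)$, however small $\e>0$ is. For periodic analytic domains, products are the only way to dispense with geometric control.

\begin{corollary}\label{cor-analytic}
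Assume that $\dO$ is a connected real analytic hypersurface, that $\O$ is invariant under a discrete group $\Gamma$ of translations with $\overline\O/\Gamma$ compact, and that the damping is effective. After a rotation, write $\O=\R^m\times\omega$ with $m\geq0$ maximal. Then \eqref{decay} holds if $\wi(\omega)<0$ and fails if $\wi(\omega)>0$.
\end{corollary}

The negative results all come from the following spectral statement. It only involves the damped part of the boundary, in large balls around a sequence of tubes.

\begin{theorem}\label{th-corridor}
Let $e$ be a unit vector, $\rho>0$, and let $(z_n)_{n\in\N^*}$ be such that $\delta(z_n+te)\geq\rho$ for $\abs t\leq n$. Let $\Uc=\bigcup_nB(z_n,n)$ and assume that
\begin{equation}\label{hyp-corridor}
\sup_{p\in\Uc}\int_{\Sigma_L(e)\cap B(p,1)}\abs{M_1}\,d\sigma\limt L{+\infty}0.
\end{equation}
Then the resolvent of $\Pc$ cannot be defined and uniformly bounded on the real axis, and $\nr{e^{-it\Pc}}_{\Lc(\Hc)}=1$ for all $t\geq0$.
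\end{theorem}

The mechanism is known in physics: at grazing incidence a rough wall behaves like a Dirichlet mirror (see \cite{BS} for an array of half-planes). A fast beam in the tube then has a small trace, and is not damped. We do not compute the diffracted field. We use that the equation for the envelope of the beam is affine in the wave number $k$. We estimate a positive harmonic function at an imaginary value of $k$, and the Poisson formula provides good real values. This transfer from imaginary to real parameters is in the spirit of the analysis of quantum Zeno dynamics in \cite{EI}. Averaging over a parameter \cite{Hassell}, and positivity combined with harmonic measure \cite{LZ}, have also been used for bouncing ball modes.

For the positive results we follow the classical strategy based on extension by zero and semiclassical measures (see \cite{GL,Zworski}), with multipliers adapted to a Lipschitz boundary.

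We do not decide the borderline case $\wi(\O)=0$, and we do not classify all the domains whose boundary is partly ruled.

\subsection*{Organization of the paper}
Section \ref{sec-general} introduces $\Pc$, reduces \eqref{decay} to a scalar estimate and deals with bounded frequencies. High frequencies are studied in Section \ref{sec-high}, which gives the first part of Theorem \ref{th-main}. Theorem \ref{th-straight} is proved in Section \ref{sec-ends}. Section \ref{sec-quasimodes}, which is independent of the two previous ones, contains the proofs of Theorem \ref{th-corridor} and of the second part of Theorem \ref{th-main}. The corollaries are proved in Section \ref{sec-more}.

\section{General properties of the coupled Schr\"odinger operator}\label{sec-general}

In this section and the next we also allow $d=1$, with $\sigma$ the counting measure, since the results will be applied to cross sections. We write $\nr\cdot_A$ and $\innp\cdot\cdot_A$ for the norm and the inner product of $L^2(A)$. Inner products are linear on the left. We denote by $\tilde u$ the extension of $u$ by 0, we set $D=-i\nabla$, and the Fourier transform is unitary.

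We begin with the usual trace estimates. They follow from their versions on a half-space, by using cut-off functions, the maps $(z',z_d)\mapsto(z',z_d-\f(z'))$ which flatten the graphs, and a covering with bounded overlap.

\begin{lemma}\label{lem-trace}
There exist $q>2$ and $C>0$, which depend only on $d,r_0,\Lambda$, such that for $u\in H^1(\O)$, $\e>0$ and $p\in\R^d$ we have
\begin{align}
\nr u_\dO^2&\leq C\nr u_\O\nr u_{H^1(\O)},\label{trace}\\
\nr u_{\{0<\delta<\e\}}^2&\leq C\e\nr u_{H^1(\O)}^2,\label{layer}\\
\nr u_{L^q(\dO\cap B(p,1))}&\leq C\nr u_{H^1(\O\cap B(p,2))}.\label{trace-q}
\end{align}
Moreover, for $0<r\leq r_0/2$ there is $C_r>0$ such that, for $p\in\dO$ and $v\in H^1(B(p,2r)\setminus\dO)$, the two one-sided traces $v^\pm$ satisfy
\begin{equation}\label{trace-local}
\nr{v^\pm}_{\dO\cap B(p,r)}^2\leq C_r\nr v_{B(p,2r)}\nr v_{H^1(B(p,2r)\setminus\dO)}.
\end{equation}
\end{lemma}

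By duality, \eqref{trace} gives
\begin{equation}\label{dual-trace}
\nr{g\sigma}_{H^{-1}(\R^d)}\lesssim\nr g_\dO.
\end{equation}
It also shows that the form
\[
\Qc(U,\Phi)=\innp{\nabla U}{\nabla\Phi}_\O+\innp{M_2U}\Phi_\dO-i\innp{M_1U}\Phi_\dO
\]
is closed and sectorial on $\Vc=H^1(\O;\C^N)$. We define $\Pc$ as the corresponding maximal sectorial operator, so that $\Pc^*$ corresponds to the adjoint form \cite[Section VI.2]{Kato}. We have $\Im\Qc(U,U)\leq0$, and the resolvent set contains a left half-plane. Hence $\Pc$ is maximal dissipative and defines a contraction semigroup $e^{-it\Pc}$.\\

Let $\l\in\R$. We say that $(u,f,g)\in H^1(\O)\times L^2(\O)\times L^2(\dO)$ is a \emph{$\l$-solution} on $\O$ if $(-\Delta-\l)u=f$ and $\partial_\nu u=g$, in the sense that
\begin{equation}\label{weak}
\forall\phi\in H^1(\O),\quad\innp{\nabla u}{\nabla\phi}_\O-\l\innp u\phi_\O=\innp f\phi_\O+\innp g\phi_\dO.
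\end{equation}
In the sense of distributions on $\R^d$ we then have
\begin{equation}\label{jump}
\nabla\tilde u=\widetilde{\nabla u}-u\nu\sigma,\qquad(-\Delta-\l)\tilde u=\tilde f+g\sigma+\dive(u\nu\sigma).
\end{equation}
Let $\chi$ be real, smooth and bounded with its derivatives. Then $(\chi u,f_\chi,g_\chi)$ is a $\l$-solution, where
\begin{equation}\label{cutoff}
f_\chi=\chi f-2\nabla\chi\cdot\nabla u-u\Delta\chi,\qquad g_\chi=\chi g+u\partial_\nu\chi.
\end{equation}
With $\phi=\chi^2u$ in \eqref{weak} we get
\begin{equation}\label{caccio}
\nr{\chi\nabla u}_\O^2\lesssim\nr{u\nabla\chi}_\O^2+\abs\l\nr{\chi u}_\O^2+\nr{\chi f}_\O\nr{\chi u}_\O+\nr{\chi g}_\dO\nr{\chi u}_\dO,
\end{equation}
and with $\phi=u$,
\begin{equation}\label{negative}
-\l\nr u_\O^2\leq\nr f_\O\nr u_\O+\nr g_\dO\nr u_\dO.
\end{equation}

We say that $\O$ is \emph{observable} if there is $C>0$ such that, for all $\l\in\R$ and all $\l$-solutions,
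\begin{equation}\label{obs}
\nr u_\O\leq C\big(\nr f_\O+\nr g_\dO+\nr u_\dO\big).
\end{equation}

\begin{proposition}\label{prop-reduction}
If $\O$ is observable and the damping is effective, then \eqref{decay} holds.
\end{proposition}

\begin{proof}
Let $\l\in\R$, $U\in\Dom(\Pc)$ and $F=(\Pc-\l)U$. We have $\Qc(U,SU)-\l\innp U{SU}_\O=\innp F{SU}_\O$. Since $S$ is constant and Hermitian, the imaginary part of this identity gives
\[
c\nr U_\dO^2\leq\Re\innp{SMU}U_\dO\lesssim\nr F_\O\nr U_\O.
\]
We apply \eqref{obs} to the components of $(U,F,iMU)$. This gives $\nr U_\O\lesssim\nr F_\O+\nr F_\O^{1/2}\nr U_\O^{1/2}$, and hence $\nr U_\O\lesssim\nr F_\O$ uniformly in $\l$.

A real point of the spectrum would belong to the boundary of the spectrum, so it would be an approximate eigenvalue. Therefore the resolvent exists and is uniformly bounded on $\R$. By a Neumann series and the dissipativity, it is uniformly bounded on the closed upper half-plane. On a Hilbert space this implies \eqref{decay}, by the Gearhart-Pr\"uss Theorem \cite[Theorem V.1.11]{EN}.
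\end{proof}

For bounded frequencies we use the Logvinenko-Sereda Theorem (see \cite{Kovrijkine}). It says that if $A\subset\R^d$ satisfies $\inf_z\abs{A\cap B(z,R_1)}>0$ for some $R_1$, then for each $R>0$ there is $C$ such that $\nr v_{\R^d}\leq C\nr v_A$ for all $v\in L^2(\R^d)$ with $\supp\hat v\subset\{\abs\xi\leq R\}$.

\begin{proposition}\label{prop-low}
Assume that $\delta$ is bounded from above, and let $\l_0>0$. Then \eqref{obs} holds uniformly for $\l\leq\l_0$.
\end{proposition}

\begin{proof}
For $\l\leq-1$ this follows from \eqref{negative}. Let $\l\in[-1,\l_0]$. We split $\tilde u=u_1+u_2$, where $u_1$ is the part with frequencies $\abs\xi^2\leq2\l_0+2$. By \eqref{jump} and \eqref{dual-trace},
\[
\nr{u_2}_{\R^d}\lesssim\nr{(-\Delta-\l)\tilde u}_{H^{-2}(\R^d)}\lesssim\nr f_\O+\nr g_\dO+\nr u_\dO.
\]
For $p\in\dO$ the measure of $B(p,r_0)\setminus\O$ is bounded from below. Since $\delta$ is bounded from above, the Logvinenko-Sereda Theorem applies with $A=\R^d\setminus\O$. It gives $\nr{u_1}_{\R^d}\lesssim\nr{u_1}_A=\nr{u_2}_A$.
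\end{proof}

\section{High frequency estimates}\label{sec-high}

In this section we show that a high frequency solution with small Cauchy data propagates as if there were no boundary. We test the equation with Fourier multipliers which are real on the characteristic set and only move supports towards the interior of the domain. For $j\in\N$ and $\eta>0$ we set
\begin{equation}\label{def-alpha}
\alpha(\tau)=\tau^j\big(1+\eta\sqrt{4-\tau^2}\big)^{-j-2},\qquad\Im\tau<0,
\end{equation}
with the principal square root. This function is holomorphic, it extends continuously to $\Im\tau\leq0$, it is $O((1+\abs\tau)^{-2})$ there, and it is real on $[-2,2]$. As $\eta\to0$, it converges to $\tau^j$ uniformly on $[-1,1]$.

\begin{lemma}\label{lem-graph}
Let $\Oc=\{z_d>\f(z')\}$, where $\f$ is $\Lambda$-Lipschitz. There exists $C>0$, which depends only on $d,\Lambda,\alpha$, such that for $k\geq1$ and any compactly supported $k^2$-solution $(v,f,g)$ on $\Oc$ we have
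\[
\abs{\Im\big\langle\tilde f,\alpha(D_d/k)\tilde v\big\rangle_{\R^d}}\leq C\big(k^{-2}\nr f_\Oc^2+k^{-1}\nr g_{\partial\Oc}^2+k\nr v_{\partial\Oc}^2\big).
\]
\end{lemma}

\begin{proof}
\stepp Let $V$, $F$, $G$ and $T$ be the Fourier transforms of $\tilde v$, $\tilde f$, $g\sigma$ and $v\nu\sigma$. Up to a constant, $G(\cdot,\xi_d)$ is the Fourier transform of $z'\mapsto g(z',\f(z'))e^{-i\xi_d\f(z')}\sqrt{1+\abs{\nabla\f(z')}^2}$, and similarly for $T$. Thus, uniformly in $\xi_d$,
\begin{equation}\label{slice}
\int\abs{G(\xi',\xi_d)}^2d\xi'\lesssim\nr g_{\partial\Oc}^2,\qquad\int\abs{T(\xi',\xi_d)}^2d\xi'\lesssim\nr v_{\partial\Oc}^2.
\end{equation}
By \eqref{jump}, $i\xi V+T$ is in $L^2(\R^d)$. Since $\alpha$ is bounded and integrable on $\R$, the function $(1+\abs\xi^2)\abs{\alpha(\xi_d/k)}\abs V^2$ is integrable.

\stepp By the Cauchy Theorem, the inverse Fourier transform of $\alpha$ is supported in $[0,+\infty[$. Hence $w=\alpha(D_d/k)\tilde v$ is supported in $\overline\Oc$. Let $(\varrho_\e)$ be smooth mollifiers compactly supported in the cone $\{z_d>\Lambda\abs{z'}\}$. Then $\varrho_\e*w\in H^2(\R^d)$ vanishes near $\partial\Oc$, so by \eqref{jump}
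\[
\big\langle\tilde f,\varrho_\e*w\big\rangle_{\R^d}=\innp{\tilde v}{(-\Delta-k^2)(\varrho_\e*w)}_{\R^d}.
\]
We let $\e\to0$. By dominated convergence on the Fourier side,
\[
\big\langle\tilde f,w\big\rangle_{\R^d}=\int_{\R^d}(\abs\xi^2-k^2)\,\overline{\alpha(\xi_d/k)}\abs{V(\xi)}^2d\xi.
\]

\stepp Only the region $\abs{\xi_d}\geq2k$ contributes to the imaginary part. There we have $\abs\xi^2-k^2\geq\frac34\abs\xi^2$, so \eqref{jump} gives
\[
(\abs\xi^2-k^2)\abs V^2=\frac{\abs{F+G+i\xi\cdot T}^2}{\abs\xi^2-k^2}\lesssim k^{-2}\abs F^2+k^{-2}\abs G^2+\abs T^2.
\]
We conclude with \eqref{slice}, since $\int\abs{\alpha(\xi_d/k)}d\xi_d\lesssim k$.
\end{proof}

\begin{proposition}\label{prop-propagation}
Let $\O_n$ be uniformly Lipschitz open sets with the same constants $r_0,\Lambda$. Let $k_n\to+\infty$ and let $(u_n,f_n,g_n)$ be a $k_n^2$-solution on $\O_n$. Assume that, for each ball $B$, the sequence $\nr{u_n}_{\O_n\cap B}$ is bounded and
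\[
k_n^{-1}\nr{f_n}_{\O_n\cap B}+k_n^{-1}\nr{g_n}_{\partial\O_n\cap B}+\nr{u_n}_{\partial\O_n\cap B}\limt n{+\infty}0.
\]
Then there is a non-negative Radon measure $\mu$ on $\R^d\times\{\abs\xi=1\}$, invariant under the flow $(z,\xi)\mapsto(z+t\xi,\xi)$, such that along a subsequence
\[
\forall\chi\in C_0^\infty(\R^d),\quad\nr{\chi\tilde u_n}_{\R^d}^2\longrightarrow\int\abs{\chi(z)}^2d\mu(z,\xi).
\]
\end{proposition}

\begin{proof}
We omit the index $n$ when possible.

\stepp The sequence $\tilde u$ is bounded in $L^2_{\rm loc}(\R^d)$. By \cite[Theorem 5.2]{Zworski} and a diagonal extraction, a subsequence has a semiclassical measure. This is a Radon measure $\mu\geq0$ on $\R^{2d}$ such that, for $\chi_1,\chi_2,b\in C_0^\infty(\R^d)$,
\begin{equation}\label{measure}
\innp{\chi_1\tilde u}{b(D/k)\chi_2\tilde u}_{\R^d}\longrightarrow\int\chi_1(z)\overline{\chi_2(z)b(\xi)}\,d\mu.
\end{equation}
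Let $\chi\in C_0^\infty(\R^d)$ be real and $v=\chi u$. By \eqref{cutoff} and \eqref{caccio} we have
\begin{equation}\label{sizes}
\nr{f_\chi}_{\O_n}=O(k),\qquad\nr{g_\chi}_{\partial\O_n}=o(k),\qquad\nr v_{\partial\O_n}=o(1).
\end{equation}
Fix $\e>0$. In the region $\abs{\abs\xi-k}\geq\e k$ we have $|\abs\xi^2-k^2|\gtrsim\abs\xi^2+k^2$. By \eqref{jump} and \eqref{dual-trace}, the $L^2$ norm of the Fourier transform of $\tilde v$ in this region is at most
\[
C_\e\big(k^{-2}\nr{f_\chi}_{\O_n}+k^{-1}\nr{g_\chi}_{\partial\O_n}+\nr v_{\partial\O_n}\big)=o(1).
\]
Hence $\mu$ is supported in $\{\abs\xi=1\}$. Moreover, if $b$ is bounded and agrees with $b_0\in C_0^\infty(\R^d)$ near the unit sphere, then $(b-b_0)(D/k)\tilde v\to0$ in $L^2(\R^d)$. In particular \eqref{measure} holds with $b=1$.

\stepp Let $b$ and $b_0$ be as above. By \eqref{cutoff} and \eqref{jump},
\[
\tilde f_\chi=-2\dive(\tilde u\nabla\chi)-2(u\partial_\nu\chi)\sigma+\tilde u\Delta\chi+\chi\tilde f.
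\]
The function $b_0(D/k)\tilde v$ is bounded in $L^2(\R^d)$ and is $O(k)$ in $H^1(\R^d)$. Its pairings with the last three terms are therefore $o(k)$. With \eqref{measure} and \eqref{sizes} we obtain
\begin{equation}\label{flux}
k^{-1}\big\langle\tilde f_\chi,b(D/k)\tilde v\big\rangle_{\R^d}\longrightarrow-i\int\xi\cdot\nabla(\chi^2)(z)\,\overline{b(\xi)}\,d\mu.
\end{equation}

\stepp Let $B$ be a ball of radius $r_0/2$. In $B$, the set $\O_n$ coincides with a $\Lambda$-Lipschitz epigraph $\Oc_n$ in some direction $e_n$ (we take a half-space if $B$ does not meet $\partial\O_n$). After a further extraction, which does not change $\mu$, we have $e_n\to e_\infty$. The set $\Oc_n$ is stable under translations by a cone of axis $e_n$ and fixed aperture. So, for a unit vector $e$ close to $e_\infty$ and $n$ large, it is also an epigraph in the direction $e$, with a Lipschitz constant which depends only on $\Lambda$.

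Let $\chi$ be supported in $B$. We apply Lemma \ref{lem-graph} to $(v,f_\chi,g_\chi)$ on $\Oc_n$, in the direction $e$. By \eqref{sizes}, the imaginary part of the left-hand side of \eqref{flux} goes to 0 for $b(\xi)=\alpha(\xi\cdot e)$, which is smooth and real for $\abs\xi<2$. Letting $\eta\to0$ in \eqref{def-alpha}, we get
\[
\forall j\in\N,\quad\int\xi\cdot\nabla(\chi^2)(z)\,(\xi\cdot e)^j\,d\mu=0.
\]
The left-hand side is a homogeneous polynomial in $e$ which vanishes on an open cone, so its coefficients vanish. We can thus replace $(\xi\cdot e)^j$ by any polynomial in $\xi$. By polarization and a partition of unity, we can replace $\chi^2$ by any function in $C_0^\infty(\R^d)$. This proves that $\xi\cdot\nabla_z\mu=0$, which is the required invariance.
\end{proof}

\begin{proposition}\label{prop-GCC}
Assume that $\wi(\O)<0$. There exist $k_0,C>0$ such that, for $k\geq k_0$, every $k^2$-solution satisfies
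\begin{equation}\label{strong}
\nr u_\O\leq C\big(k^{-1}\nr f_\O+k^{-1}\nr g_\dO+\nr u_\dO\big).
\end{equation}
Moreover $\O$ is observable.
\end{proposition}

\begin{proof}
\stepp If \eqref{strong} fails, there are $k_n\to+\infty$, $\e_n\to0^+$ and $k_n^2$-solutions such that $\nr{u_n}_\O=1$ and the measure
\[
m_n=k_n^{-2}|\tilde f_n|^2\,dz+\big(k_n^{-2}\abs{g_n}^2+\abs{u_n}^2\big)\sigma
\]
has mass at most $\e_n$. For $C_1$ large, depending only on $d$, there is $p=p_n$ such that
\[
\int_{\R^d}e^{-\abs{z-p}}\big(\abs{\tilde u_n}^2dz+\e_n^{-1}dm_n\big)<C_1\nr{\tilde u_n}_{B(p,1)}^2,
\]
because this inequality is true after integration over $p\in\R^d$. We translate $p_n$ to the origin and divide the solution by $\nr{\tilde u_n}_{B(p_n,1)}$. Proposition \ref{prop-propagation} then applies on $\O_n=\O-p_n$, and gives an invariant measure $\mu\neq0$.

\stepp Let $(z,\xi)\in\supp\mu$. Since $\wi(\O)<0$, there are $L,\rho>0$ and $t_n\in[-L,L]$ such that $B(z+t_n\xi,\rho)$ does not meet $\O_n$. If $t$ is a limit point of $(t_n)$, then $\mu$ vanishes above $B(z+t\xi,\rho/2)$. This contradicts the invariance, and proves \eqref{strong}.

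Finally, $\wi(\O)<0$ implies that $\delta$ is bounded from above. So \eqref{obs} follows from \eqref{strong} and Proposition \ref{prop-low}.
\end{proof}

With Proposition \ref{prop-reduction}, this gives the first statement of Theorem \ref{th-main}.

\section{Resolvent estimate on a wave guide with straight ends}\label{sec-ends}

In this section we prove Theorem \ref{th-straight}. By Proposition \ref{prop-reduction}, it is enough to check that $\O$ is observable.

Let $\Cc=\R^m\times\omega$ with $\wi(\omega)<0$, which includes every bounded $\omega$. Let $(v,f,g)$ be a $\l$-solution on $\Cc$. We take the Fourier transform in $x\in\R^m$. For almost all $\xi$ we get a $(\l-\abs\xi^2)$-solution on $\omega$. By Proposition \ref{prop-GCC} and the Plancherel Theorem, $\Cc$ is observable. This settles the first case.

In the second case, localizing in an end creates a source term which is only $o(k)$. The next lemma shows that this is acceptable, because this term has bounded support.

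\begin{lemma}\label{lem-end}
Let $R_1>0$ and $k_n\to+\infty$. Let $(v_n,f_n+f_n',g_n)$ be $k_n^2$-solutions on $\Cc$ such that $f_n'$ is supported in $\{\abs x\leq R_1\}$, $\nr{v_n}_\Cc\leq1$ and
\[
\nr{f_n}_\Cc+k_n^{-1}\nr{f_n'}_\Cc+\nr{g_n}_{\partial\Cc}+\nr{v_n}_{\partial\Cc}\limt n{+\infty}0.
\]
Then $\nr{v_n}_\Cc\to0$.
\end{lemma}

\begin{proof}
\stepp We omit the index $n$ and take the Fourier transform in $x$. The part of $v$ with $\abs\xi\leq k/2$ goes to 0 by \eqref{strong} on $\omega$. The part with $\abs\xi\geq2k$ goes to 0 by \eqref{negative}. By a partition of unity and a rotation, it remains to prove that $w=\psi(D_x/k)v$ goes to 0 when $\psi\in C_0^\infty(\R^m)$ is supported in $\{\xi_1>c\}$ for some $c>0$.

Let $F=\psi(D_x/k)(f+f')$ and $G=\psi(D_x/k)g$. Then $(w,F,G)$ is a $k^2$-solution, and both $G$ and the trace of $w$ go to 0 in $L^2(\partial\Cc)$. We set
\[
\beta(x)=\arctan(x_1/k),\qquad\vartheta(x)=(1+x_1^2/k^2)^{-1/2},
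\]
so that $\partial_1\beta=\vartheta^2/k$. We have $\abs\beta\leq\abs{x_1}/k$. Commuting $x_1$ with $\psi(D_x/k)$, we also have $\nr{x_1\psi(D_x/k)f'}_\Cc\lesssim\nr{f'}_\Cc$. Therefore $\nr{\beta F}_\Cc\to0$.

\stepp We test the equation for $w$ with $\beta w$ and take the imaginary part:
\[
\Re\innp{\vartheta^2(D_1/k)w}w_\Cc=\Im\innp{\beta F}w_\Cc+\Im\innp{\beta G}w_{\partial\Cc}\longrightarrow0.
\]
Let $b\in C_0^\infty(\R^m)$ be real with $b^2=\xi_1-c$ on $\supp\psi$. Then $(D_1/k)w=\big(c+b(D_x/k)^2\big)w$. Since $\vartheta^2$ has Lipschitz constant $O(k^{-1})$, the Schur test shows that $[b(D_x/k),\vartheta^2]$ is $O(k^{-2})$ on $L^2(\Cc)$. Hence the left-hand side above equals
\[
c\nr{\vartheta w}_\Cc^2+\nr{\vartheta\,b(D_x/k)w}_\Cc^2+O(k^{-2}).
\]
It follows that $\vartheta w\to0$. By the same commutation, $\vartheta^2(D_1/k)w\to0$.

\stepp By \eqref{cutoff}, $\beta w$ gives a $k^2$-solution with boundary data $\beta G$ and source
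\[
\beta F-2i\vartheta^2(D_1/k)w-(\partial_1^2\beta)w.
\]
Both go to 0, and so does the trace of $\beta w$. Since $\Cc$ is observable, $\beta w\to0$. As $\beta^2+\vartheta^2\geq\frac12$, we get $w\to0$.
\end{proof}

\begin{proposition}
If $\O$ is the union of a bounded set and of finitely many straight ends, then $\O$ is observable.
\end{proposition}

\begin{proof}
\stepp Otherwise there are $\l_n$-solutions with $\nr{u_n}_\O=1$ and $\nr{f_n}_\O+\nr{g_n}_\dO+\nr{u_n}_\dO\to0$. The function $\delta$ is bounded from above, so Proposition \ref{prop-low} gives $\l_n\to+\infty$. We write $\l_n=k_n^2$ and apply Proposition \ref{prop-propagation} with $\O_n=\O$.

The measure $\mu$ is finite and invariant. Every compact subset of $\R^d\times\{\abs\xi=1\}$ has infinitely many disjoint images under the flow, so $\mu=0$. Thus, along a subsequence, $u_n\to0$ in $L^2$ on bounded subsets of $\O$. By \eqref{caccio}, the same is true for $k_n^{-1}\nabla u_n$.

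\stepp Let $X\times\omega$ be one of the ends. Let $\chi\in C^\infty(\R^m;[0,1])$ be supported in $X$ and equal to 1 on $X\cap\{\abs x\geq R+1\}$. We restrict $\chi(x)u_n$ to this end and extend it by 0 to $\Cc=\R^m\times\omega$. By \eqref{cutoff} and the first step, Lemma \ref{lem-end} applies with $f_n'=-2\nabla\chi\cdot\nabla u_n-u_n\Delta\chi$. So $\chi u_n\to0$ on this end. Since there are finitely many ends, $\nr{u_n}_\O\to0$, which is a contradiction.
\end{proof}

\section{Quasimodes along a rough wall}\label{sec-quasimodes}

In this section we prove Theorem \ref{th-corridor}, and we work under its assumptions. We look for quasimodes of the form $E_k\Psi$, where $E_k(z)=\exp(ik\,e\cdot z)$ and $k$ is large.

By \eqref{trace}, we can fix $c_0>0$ such that
\[
\innp U\Phi_\Vc=\innp{\nabla U}{\nabla\Phi}_\O+\innp{M_2U}\Phi_\dO+c_0\innp U\Phi_\O
\]
is an inner product on $\Vc$ whose norm is equivalent to the usual one. We define three bounded selfadjoint operators on $\Vc$ by
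\begin{gather*}
\innp{\sG U}\Phi_\Vc=\innp U\Phi_\O,\qquad\innp{\sB U}\Phi_\Vc=\innp{M_1U}\Phi_\dO,\\
\innp{\sJ U}\Phi_\Vc=i\innp U{\partial_e\Phi}_\O-i\innp{\partial_eU}\Phi_\O,
\end{gather*}
where $\partial_e=e\cdot\nabla$. The operators $\sG$ and $\sB$ are non-negative. If $U$ or $\Phi$ has zero trace, then
\begin{equation}\label{J-zero}
\innp{\sJ U}\Phi_\Vc=-2i\innp{\partial_eU}\Phi_\O.
\end{equation}
For $k,\kappa\in\R$ and $\l=k^2+\kappa-c_0$, expanding the gradients gives
\begin{equation}\label{gauge}
\Qc(E_k\Psi,E_k\Phi)-\l\innp{E_k\Psi}{E_k\Phi}_\O=\innp{(1+k\sJ-\kappa\sG-i\sB)\Psi}\Phi_\Vc.
\end{equation}

This suggests starting from functions which are almost in the kernel of $\sJ$. Let $\Nc$ be the vector space of bounded sequences $(\Phi_n)$ in $\Vc$ such that $\nr{\sJ\Phi_n}_\Vc\to0$. Let $\Nc_0$ be the subspace of those which also satisfy
\[
\dist\big(\supp\tilde\Phi_n,\R^d\setminus\Uc\big)\limt n{+\infty}+\infty,
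\]
where the distance to the empty set is $+\infty$. We first show that these sequences asymptotically satisfy a Dirichlet condition on the damped boundary.

\begin{lemma}\label{lem-dirichlet}
If $(\Phi_n)\in\Nc_0$ then $\|M_1^{1/2}\Phi_n\|_\dO\to0$.
\end{lemma}

\begin{proof}
\stepp For $\e\in]0,1]$ we set $\zeta_\e=\min(1,\delta/\e)$ on $\O$. Let $\Psi\in\Vc$. Then $\zeta_\e\Psi$ has zero trace and, by \eqref{layer},
\begin{equation}\label{split}
\nr{\zeta_\e\Psi}_\Vc\lesssim\e^{-1}\nr\Psi_\Vc,\qquad\nr{(1-\zeta_\e)\Psi}_\O\lesssim\sqrt\e\nr\Psi_\Vc.
\end{equation}
With \eqref{J-zero} this gives
\[
\abs{\innp{\partial_e\Phi_n}\Psi_\O}\lesssim\big(\e^{-1}\nr{\sJ\Phi_n}_\Vc+\sqrt\e\big)\nr\Psi_\Vc.
\]
So $\innp{\partial_e\Phi_n}\Psi_\O\to0$ uniformly for $\nr\Psi_\Vc\leq1$. By the definition of $\sJ$, the same holds for $\innp{\Phi_n}{\partial_e\Psi}_\O$. Hence $\partial_e\tilde\Phi_n\to0$ in $H^{-1}(\R^d)$. For fixed $t\in\R$, the difference
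\[
Y_{n,t}=\tilde\Phi_n(\cdot+te)-\tilde\Phi_n
\]
then goes to 0 in $H^{-1}(\R^d)$. By \eqref{split} applied to $\Phi_n$, it is the sum of a term of size $O(\e^{-1})$ in $H^1(\R^d)$ and a term of size $O(\sqrt\e)$ in $L^2(\R^d)$. Thus $\nr{Y_{n,t}}_{\R^d}^2\lesssim\e^{-1}\nr{Y_{n,t}}_{H^{-1}(\R^d)}+\sqrt\e$ for every $\e$, and
\begin{equation}\label{translation}
\nr{Y_{n,t}}_{\R^d}\limt n{+\infty}0.
\end{equation}

\stepp Let $L>0$ and $r=\min(r_0/2,1/(4L))$, and consider the finite set $I=r\Z\cap[-L,L]$. For $p\in\dO\setminus\Sigma_L(e)$ there is $t\in I$ such that $B(p+te,2r)$ does not meet $\dO$. Then $\tilde\Phi_n(\cdot+te)$ belongs to $H^1(B(p,2r))$. So $Y_{n,t}$ belongs to $H^1(B(p,2r)\setminus\dO)$, and the difference of its two traces on $\dO$ is the trace of $\Phi_n$. By \eqref{trace-local},
\begin{multline*}
\nr{\Phi_n}_{\dO\cap B(p,r)}^2\\
\leq4C_r\nr{Y_{n,t}}_{B(p,2r)}\big(\nr{\Phi_n}_{H^1(\O\cap B(p,2r))}+\nr{\Phi_n}_{H^1(\O\cap B(p+te,2r))}\big).
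\end{multline*}
We sum over a maximal $r$-separated subset of $\dO\setminus\Sigma_L(e)$, grouping the points according to the value of $t$. In each group the balls have bounded overlap. By the Cauchy-Schwarz inequality and \eqref{translation},
\[
\nr{\Phi_n}_{\dO\setminus\Sigma_L(e)}^2\leq C_L\nr{\Phi_n}_\Vc\sum_{t\in I}\nr{Y_{n,t}}_{\R^d}\limt n{+\infty}0.
\]

\stepp Let $s_L$ be the supremum in \eqref{hyp-corridor}. For $p\in\Uc$, the H\"older inequality and \eqref{trace-q} give
\[
\int_{\Sigma_L(e)\cap B(p,1)}\abs{M_1}\abs{\Phi_n}^2d\sigma\lesssim s_L^{1-2/q}\nr{\Phi_n}_{H^1(\O\cap B(p,2))}^2.
\]
For $n$ large, $\tilde\Phi_n$ is supported in $\Uc$. We sum over a maximal 1-separated subset of $\Uc$ and use the previous step. This gives $\limsup_n\|M_1^{1/2}\Phi_n\|_\dO^2\lesssim s_L^{1-2/q}$, with a constant independent of $L$. It remains to let $L\to+\infty$.
\end{proof}

Next we choose the profile of the beam. For a periodic tube, one should think of the first Dirichlet eigenfunction on the cross section of the union of the lines contained in $\O$. A variational argument replaces it in general.

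\begin{lemma}\label{lem-profile}
There exist $\kappa>0$ and $(\Phi_n)\in\Nc_0$ such that $\nr{\Phi_n}_\O^2\to1/\kappa$ and, with $\sT=1-\kappa\sG$,
\begin{equation}\label{orthogonal}
\forall(\Psi_n)\in\Nc,\quad\innp{\sT\Phi_n}{\Psi_n}_\Vc\limt n{+\infty}0.
\end{equation}
\end{lemma}

\begin{proof}
\stepp We set
\[
\theta=\sup\Big\{\limsup_{n\to+\infty}\nr{\Psi_n}_\O^2\,:\,(\Psi_n)\in\Nc_0,\ \nr{\Psi_n}_\Vc\leq1\Big\}<+\infty.
\]
We claim that $\theta>0$. Let $\chi_1\in C_0^\infty(]-\frac12,\frac12[)$ and $\chi_2\in C_0^\infty(e^\perp\cap B(0,\rho);\C^N)$ be non-zero. For $x\in\R$ and $y\in e^\perp$ we set $\Psi_n(z_n+xe+y)=n^{-1/2}\chi_1(x/n)\chi_2(y)$. These functions are compactly supported in $\O$, at distance at least $n/2-\rho$ from $\R^d\setminus\Uc$. They are bounded in $\Vc$ and have a constant non-zero norm in $L^2(\O)$. By \eqref{J-zero}, $\nr{\sJ\Psi_n}_\Vc=O(1/n)$. This proves the claim.

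\stepp Let $\kappa=1/\theta$. The space $\Nc_0$ is stable under extraction, so by homogeneity
\begin{equation}\label{positive}
\forall(\Psi_n)\in\Nc_0,\quad\liminf_{n\to+\infty}\innp{\sT\Psi_n}{\Psi_n}_\Vc\geq0.
\end{equation}
By a diagonal argument, there is $(\Phi_n)\in\Nc_0$ with $\nr{\Phi_n}_\Vc\leq1$ and $\nr{\Phi_n}_\O^2\to\theta$. Then $\innp{\sT\Phi_n}{\Phi_n}_\Vc\to0$. Let $(\Psi_n)\in\Nc_0$. We apply \eqref{positive} to $(\Phi_n+\tau\Psi_n)$. Every limit point $\gamma$ of $\innp{\sT\Phi_n}{\Psi_n}_\Vc$ then satisfies $2\Re(\bar\tau\gamma)+C\abs\tau^2\geq0$ for all $\tau\in\C$, so $\gamma=0$. This proves \eqref{orthogonal} for sequences in $\Nc_0$.

\stepp Now let $(\Psi_n)\in\Nc$. We choose finite numbers $d_n\to+\infty$ such that $0<d_n\leq\dist(\supp\tilde\Phi_n,\R^d\setminus\Uc)$ for $n$ large. Let $\chi_n:\R^d\to[0,1]$ be $(3/d_n)$-Lipschitz, equal to 1 within distance $d_n/3$ of $\supp\tilde\Phi_n$, and equal to 0 beyond distance $2d_n/3$. For $\Phi\in\Vc$ we have
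\[
\innp{\sJ(\chi_n\Psi_n)}\Phi_\Vc=\innp{\sJ\Psi_n}{\chi_n\Phi}_\Vc-2i\innp{(\partial_e\chi_n)\Psi_n}\Phi_\O,
\]
so $(\chi_n\Psi_n)\in\Nc_0$. The form associated with $\sT$ is local, so $\innp{\sT\Phi_n}{\Psi_n}_\Vc=\innp{\sT\Phi_n}{\chi_n\Psi_n}_\Vc$, which goes to 0.
\end{proof}

The error $\sT\Phi_n$ is not small in norm. We now cancel it by a correction which is small in $L^2(\O)$ and on the damped boundary. This requires a suitable choice of the wave number.

\begin{proposition}\label{prop-quasimodes}
There exist real numbers $\l_n\to+\infty$, $\e_n\to0$ and functions $U_n\in\Vc$ such that $\nr{U_n}_\O^2\to1/\kappa$ and, for all $Z\in\Vc$,
\begin{equation}\label{quasimode}
\abs{\Qc(U_n,Z)-\l_n\innp{U_n}Z_\O}\leq\e_n\big(\l_n^{-1/2}\nr{\nabla Z}_\O+\nr Z_\O+\|M_1^{1/2}Z\|_\dO\big).
\end{equation}
\end{proposition}

\begin{proof}
\stepp Let $(\Phi_n)$ be given by Lemma \ref{lem-profile}. We choose $K_n\to+\infty$ so slowly that $K_n^2\nr{\sJ\Phi_n}_\Vc\to0$, and we set $\eta_n=K_n^{-2}$. The operator $K_n\sJ-i(\sG+\sB)$ is bounded and dissipative on $\Vc$. For $\Im\zeta>0$ we can therefore define
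\[
R_n(\zeta)=\big(K_n\sJ-i(\sG+\sB)-\zeta\big)^{-1}\sT\Phi_n,\qquad H_n(\zeta)=\Im\innp{R_n(\zeta)}{\sT\Phi_n}_\Vc,
\]
and we have $\nr{R_n(\zeta)}_\Vc\leq\nr{\sT\Phi_n}_\Vc/\Im\zeta$. The function $H_n$ is harmonic, and it is bounded on $\{\Im\zeta\geq\eta_n\}$. Expressing $\sT\Phi_n$ in terms of $R_n(\zeta)$, we see that
\begin{equation}\label{herglotz}
H_n(\zeta)=\nr{R_n(\zeta)}_\O^2+\|M_1^{1/2}R_n(\zeta)\|_\dO^2+\Im(\zeta)\nr{R_n(\zeta)}_\Vc^2\geq0.
\end{equation}

\stepp The sequence $R_n(i+i\eta_n)$ is bounded in $\Vc$. By its equation, so is $K_n\sJ R_n(i+i\eta_n)$. Thus $(R_n(i+i\eta_n))$ belongs to $\Nc$, and \eqref{orthogonal} gives $H_n(i+i\eta_n)\to0$. On the other hand, by the Poisson formula,
\[
H_n(i+i\eta_n)=\frac1\pi\int_\R\frac{H_n(s+i\eta_n)}{1+s^2}\,ds\geq\frac1{2\pi}\int_{-1}^{-1/2}H_n(s+i\eta_n)\,ds.
\]
So there is $s_n\in[-1,-\frac12]$ such that $H_n(s_n+i\eta_n)\to0$. By \eqref{herglotz}, the function $W_n=R_n(s_n+i\eta_n)$ satisfies
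\begin{equation}\label{W-small}
\nr{W_n}_\O+\|M_1^{1/2}W_n\|_\dO+K_n\nr{\eta_nW_n}_\Vc\limt n{+\infty}0.
\end{equation}

\stepp We set
\[
k_n=-\frac{K_n}{s_n}\in[K_n,2K_n],\qquad\l_n=k_n^2+\kappa-c_0,\qquad U_n=E_{k_n}(\Phi_n+s_nW_n).
\]
By \eqref{W-small} we have $\nr{U_n}_\O^2\to1/\kappa$. The equation for $W_n$ can be written as
\[
(1+k_n\sJ)(s_nW_n)=-\sT\Phi_n-i(\sG+\sB)W_n-i\eta_nW_n.
\]
Hence
\begin{multline*}
(1+k_n\sJ-\kappa\sG-i\sB)(\Phi_n+s_nW_n)\\
=(k_n\sJ\Phi_n-i\eta_nW_n)-(\kappa s_n+i)\sG W_n-i\sB\big(\Phi_n+(1+s_n)W_n\big).
\end{multline*}
We take the inner product in $\Vc$ with $E_{-k_n}Z$ and use \eqref{gauge}. The first term on the right is $o(k_n^{-1})$ in $\Vc$, while $\nr{E_{-k_n}Z}_\Vc\lesssim\nr{\nabla Z}_\O+k_n\nr Z_\O$. By \eqref{W-small}, the second term contributes $o(1)\nr Z_\O$. By \eqref{W-small} and Lemma \ref{lem-dirichlet}, the third term contributes $o(1)\|M_1^{1/2}Z\|_\dO$. This proves \eqref{quasimode}, after discarding the finitely many $n$ for which $\l_n\leq0$.
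\end{proof}

\begin{proof}[Proof of Theorem \ref{th-corridor}]
Assume that the resolvent of $\Pc$ is defined and uniformly bounded on $\R$. Then the same holds for $\Pc^*$, so $Z_n=(\Pc^*-\l_n)^{-1}U_n$ is bounded in $\Hc$. We have
\[
\forall\Phi\in\Vc,\quad\Qc(\Phi,Z_n)-\l_n\innp\Phi{Z_n}_\O=\innp\Phi{U_n}_\O.
\]
With $\Phi=Z_n$, the imaginary part shows that $\|M_1^{1/2}Z_n\|_\dO$ is bounded, and the real part shows that $\nr{Z_n}_\Vc=O(\l_n^{1/2})$. With $\Phi=U_n$, \eqref{quasimode} then gives $\nr{U_n}_\O^2=O(\e_n)$. This is a contradiction.

Finally, if $\nr{e^{-it\Pc}}_{\Lc(\Hc)}<1$ for some $t$, then \eqref{decay} holds by the semigroup property. In that case $(\Pc-\l)^{-1}=i\int_0^{+\infty}e^{it\l}e^{-it\Pc}dt$ is uniformly bounded for $\l\in\R$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(ii)]
Since $\wi(\O)>0$, there are $\rho>0$, points $p_j$ and unit vectors $e_j$ such that $\delta(p_j+te_j)\geq2\rho$ for $\abs t\leq j$. Let $e$ be a limit point of $(e_j)$. Given $n$, we choose $j\geq n$ such that $n\abs{e_j-e}\leq\rho$, and we set $z_n=p_j$. Then $\delta(z_n+te)\geq\rho$ for $\abs t\leq n$. Since $\dO$ is unruled and $M$ is bounded, \eqref{hyp-corridor} holds and Theorem \ref{th-corridor} applies.
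\end{proof}

\section{More about corrugated and periodic wave guides}\label{sec-more}

In this last section we check the geometric assumptions in the situations of the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor-wall}]
\stepp Assume that $h$ is constant outside a compact set. We reflect $\O$ and $M$ across $\{y=\ell\}$. This gives an effective damping on the boundary of $\O^\sharp=\{h(x)<y<2\ell-h(x)\}$, which is the union of a bounded set and a straight end. By the weak formulation, even extension maps $\Dom(\Pc)$ into the domain of the operator on $\O^\sharp$ and intertwines the two operators, and hence the two semigroups. So (i) follows from Theorem \ref{th-straight}.

\stepp For any $h$, the set $\O$ contains the slab $\{\sup h<y<\ell\}$. So it contains infinite tubes in every horizontal direction $e$. Suppose that the oscillation of $h$ on the segment $x+[0,L_0]e$ is at least $c$. Then $\abs{h(x+te)-h(x)}\geq c/2$ for some $t\in[0,L_0]$. If $\Lambda_h$ is the Lipschitz constant of $h$, the distance from $(x+te,h(x))$ to $\dO$ is at least
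\[
\min\Big(\frac c{2(1+\Lambda_h)},\ \ell-\sup h\Big).
\]
Hence $(x,h(x))\notin\Sigma_L(e)$ for $L\geq L_1$, where $L_1$ does not depend on $x$.

In case (iii), we take $z_n$ in the middle of the slab, above the center of one of the given intervals with length at least $2(n+1+L_0)$. Since $M=0$ on the upper wall, the supremum in \eqref{hyp-corridor} is 0 for $L\geq L_1$, and Theorem \ref{th-corridor} applies.

\stepp Assume that $h$ is almost periodic and not constant. Then $h$ and $h^2$ are uniform limits of trigonometric polynomials. We choose a unit vector $e\in\R^{d-1}$ which is not orthogonal to any of their countably many non-zero frequencies. As $L_0\to+\infty$, the averages of $h$ and $h^2$ on $x+[0,L_0]e$ converge to their mean values, uniformly in $x$. The variance of $h$ on these segments thus converges uniformly to the mean value of $(h-\bar h)^2$, where $\bar h$ is the mean of $h$. This limit is positive, because $(h-\bar h)^2$ is non-negative, almost periodic and not identically zero.

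So there are $L_0,c>0$ such that the oscillation of $h$ is at least $c$ on all these segments. By the previous step, $\Sigma_L(e)$ does not meet the lower wall for $L$ large, and \eqref{decay} fails by Theorem \ref{th-corridor}. Together with (i), this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-analytic}]
If $\wi(\omega)<0$, we apply the first statement of Theorem \ref{th-main} when $m=0$, and that of Theorem \ref{th-straight} when $m\geq1$.

Assume that $\wi(\omega)>0$. As in the proof of Theorem \ref{th-main}(ii), $\omega$ contains arbitrarily long tubes of fixed radius in a fixed direction $e\in\R^{d-m}$, and then so does $\O$. The function $\nu\cdot e$ is analytic on $\dO$. If it were identically zero, $\O$ would be invariant under translations along $e$, against the maximality of $m$. Since $\dO$ is connected, the zero set of $\nu\cdot e$ has measure zero. This set contains $\bigcap_L\Sigma_L(e)$, so $\sigma(\Sigma_L(e)\cap B)\to0$ for every ball $B$. The sets $\Sigma_L(e)$ are invariant under $\Gamma$ and $\dO/\Gamma$ is compact, so the convergence is uniform over the balls of radius 1. This gives \eqref{hyp-corridor}, and Theorem \ref{th-corridor} concludes the proof.
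\end{proof}

\end{document}
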